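\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\E{\mathcal E}
\def\cP{\mathcal P}

\begin{document}

\title{A short proof of the balanced Lieb--Thirring inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Given any self-adjoint operator over a measure space, Rumin's
  balanced Lieb--Thirring inequality bounds the energy of a mixed
  state from below, by functionals that grow when the position of the
  state is known on finer partitions. We prove the full statement in
  about a page. Each functional is the first moment of an explicit
  measure on the extended line, and the tails of these measures are
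  ordered by the subadditivity of the positive part and the triangle
  inequality. There is no Legendre duality, truncation or passage to
  the limit, and the sign of the operator plays no role. The same
  comparison gives Rumin's bounds for confined states and for
  entropies.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

We fix a self-adjoint operator $A$ on $\mathcal H=L^2(X,V)$, where
$(X,\mu)$ is $\sigma$-finite and the Hilbert space $V$ is separable.
It need not be bounded on either side. A \emph{state} is a positive
operator $\rho$ whose trace $\tau(\rho)$ is finite, and
$\|\rho\|_\infty$ is its operator norm. The energy of $\rho$ is
distributed on $\R$ according to the measure
$m_A(B)=\tau(\rho^{1/2}\chi_B(A)\rho^{1/2})$, of mass $\tau(\rho)$.
With $s_\pm=\max(\pm s,0)$, we put
\[
  \E^+(\rho)=\int s_+\,dm_A(s)\quad\text{and, if this is finite,}\quad
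  \E(\rho)=\int s\,dm_A(s)\in[-\infty,+\infty[\,.
\]

To a bounded positive operator $P$ is attached the measure
$\nu_P(\Omega)=\tau(\chi_\Omega P\chi_\Omega)$ on $X$. Its density with
respect to $\mu$ is written $D\nu_P$ and takes values in $[0,+\infty]$.
Directly from this definition, $P\leq Q$ implies $D\nu_P\leq D\nu_Q$
a.e., and $P=\sum_j\langle\cdot,f_j\rangle f_j$ has density
$\sum_j\|f_j(x)\|_V^2$.

\begin{defn}[\cite{Rumin11}]
  Write $\Pi_\lambda=\chi_{]-\infty,\lambda[}(A)$. The \emph{spectral
    density} of $A$ at $x$ and its \emph{spectral measure} on $\Omega$
  are
  \[
    F_x(\lambda)=D\nu_{\Pi_\lambda}(x)\quad\text{and}\quad
    F_\Omega(\lambda)=\nu_{\Pi_\lambda}(\Omega)
    =\int_\Omega F_x(\lambda)\,d\mu(x)\,.
  \]
\end{defn}

As a representative of $F_x(\lambda)$ we take the supremum of
$D\nu_{\Pi_q}(x)$ over rational $q<\lambda$, which monotone convergence
allows. Each $F=F_x$ or $F_\Omega$ is then non-decreasing and left
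continuous. Hence its pseudo-inverse
$F^{-1}(v)=\sup\{\lambda\mid F(\lambda)\leq v\}\in[-\infty,+\infty]$
satisfies
\begin{equation}
  \label{eq:inverse}
  F^{-1}(v)\geq\lambda\iff v\geq F(\lambda)
  \qquad(\lambda\in\R,\ v\geq0)\,.
\end{equation}
In particular $F_x^{-1}(v)$ is measurable in $(x,v)$. Partitions of $X$
are measurable and at most countable.

\subsection{Rumin's inequality}
\label{sec:statement}

The result we prove is the main theorem of \cite{Rumin11}, numbered 1.4
there. It involves the functions
\[
  \psi_x(y)=\int_0^1\!\!\int_0^yF_x^{-1}(t^2u)\,du\,dt
  \quad\text{and}\quad
  \psi_\Omega(y)=\int_0^1\!\!\int_0^yF_\Omega^{-1}(t^2u)\,du\,dt\,.
\]

\begin{thm}[Rumin]
  \label{thm:main}
  Assume that $\rho\neq0$ is a state with $\E^+(\rho)<\infty$. For a
  partition $\cP$ of $X$, set
  \[
    H_\cP(\rho)=\|\rho\|_\infty\sum_{\Omega\in\cP}
    \psi_\Omega\Bigl(\frac{\nu_\rho(\Omega)}{\|\rho\|_\infty}\Bigr)
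    \quad\text{and}\quad
    H(\rho)=\|\rho\|_\infty\int_X
    \psi_x\Bigl(\frac{D\nu_\rho(x)}{\|\rho\|_\infty}\Bigr)d\mu(x)\,.
  \]
  The positive parts of this sum and of this integral are finite, and
  for every partition $\cP'$ refining $\cP$,
  \begin{equation}
    \label{eq:main}
    H_\cP(\rho)\leq H_{\cP'}(\rho)\leq H(\rho)\leq\E(\rho)\,.
  \end{equation}
\end{thm}

The word \emph{balanced} refers to the invariance of \eqref{eq:main}
under $A\mapsto A+k$. For the Laplacian on $\R^n$, the last inequality
is the kinetic energy bound of Lieb and Thirring \cite{Lieb-Thirring},
with $n/(n+4)$ times the semiclassical constant.

That special case has very short proofs. Rumin's argument is presented
in \cite[\S2.2]{Nam}, and another approach is given in
\cite{Seiringer-Solovej}; better constants are obtained in
\cite{FHJN,Read-Schulz}. Frank \cite{Frank} applies the method to
non-negative operators on measure spaces, under a uniform power bound
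on the spectral density. None of these treatments covers partitions or
operators unbounded below, and the latter are needed for the entropy
bounds of \cite{Rumin11}.

The only proof of the whole of Theorem~\ref{thm:main} that we know is
the original one \cite[\S3.1--3.2]{Rumin11}. It has five stages:
\begin{enumerate}
\item a triangle inequality for Hilbert--Schmidt norms is localized by
  a level set argument;
\item for $A\geq0$, the result is integrated over energies, and
  $\psi_x$ is identified through a triple integral;
\item a general $A$ is reached by cut-off, shift and passage to the
  limit;
\item for $A\geq0$, partitions are compared using Legendre transforms,
  Young's inequality and biduality;
\item this comparison is extended by a second cut-off and limit.
\end{enumerate}

\subsection{Comparing tails instead of energies}
\label{sec:tails}

We start from the other end, and read the definitions of $H_\cP$ and
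$H$ as first moments of measures having the same mass as $m_A$. It is
then enough to compare the masses lying above one fixed level
$\lambda$. By \eqref{eq:inverse}, they are averages in $t$ of positive
parts of
\[
  \nu_\rho-t^{-2}\nu_{\Pi_\lambda}\,,
\]
and this is an \emph{additive} set function. Stage (4) thus becomes the
inequality $(a+b)_+\leq a_++b_+$. Stages (3) and (5) disappear, because
among measures of equal mass the tails control the negative part of the
moment as well as the positive one. Of (1) and (2), there remain a
pointwise triangle inequality and the integral of $t^{-2}$.

This remaining estimate is not ours. Splitting a state at the level
$\lambda$ and using the triangle inequality is Rumin's idea
\cite{Rumin10,Rumin11}, with an antecedent for single functions in
\cite{Chemin-Xu}. Applying it pointwise to the vector of eigenfunctions
is done for Laplacians in \cite[App.~B]{Lundholm-Solovej} and
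\cite[\S2.2]{Nam}. For the Laplacian without partitions, our argument
is a reordering of theirs; the gain is that the full theorem now costs
hardly more than this case. We shall see in \S\ref{sec:sharp} that the
estimate is itself an instance of Theorem~\ref{thm:main}, so that any
proof has to yield it.

Two classical ideas are also behind the proof. Comparison of tails is
the usual stochastic order \cite[\S1.A]{Shaked}, and writing a
divergence between two measures as an average of positive parts is
familiar in information theory; see \cite{Sason-Verdu}. No result from
the works cited is used below.

\subsection{Confined states and entropies}
\label{sec:others}

The two other general inequalities of \cite{Rumin11}, Theorems~1.2
and~1.5 there, follow from the same comparison, again without cut-off.

\begin{thm}[Rumin]
  \label{thm:others}
  Let $\rho\neq0$ be a state.

  $\bullet$ If $\rho=\chi_\Omega\rho\chi_\Omega$ and
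  $\E^+(\rho)<\infty$, then
  \begin{equation}
    \label{eq:confined}
    \|\rho\|_\infty\int_0^{\tau(\rho)/\|\rho\|_\infty}
    F_\Omega^{-1}(u)\,du\leq\E(\rho)\,.
  \end{equation}

  $\bullet$ Put $G(s)=\inf_{\lambda>s}\esssup_xF_x(\lambda)$. If
  $(\ln G)_+$ is $m_A$-integrable, then
  \begin{equation}
    \label{eq:entropy}
    \int_X\ln\Bigl(\frac{D\nu_\rho}{\|\rho\|_\infty}\Bigr)d\nu_\rho
    \leq\int\ln G\,dm_A+3\tau(\rho)\,.
  \end{equation}
  In both cases the integral on the left has a finite positive part.
\end{thm}

\section{The Lieb--Thirring inequality, level by level}
\label{sec:LT}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

All terms are homogeneous of degree one in $\rho$, so we take
$\|\rho\|_\infty=1$. Write $r=D\nu_\rho$, and equip
\[
  W=\{(x,t,u)\mid x\in X,\ 0<t<1,\ 0<u<r(x)\}
\]
with the measure $d\mu\,dt\,du$. Let $m$ be its image on
$[-\infty,+\infty]$ under $(x,t,u)\mapsto F_x^{-1}(t^2u)$. Define
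$m_\cP$ in the same way, with the counting measure on $\cP$,
$\nu_\rho(\Omega)$ and $F_\Omega$ in place of $\mu$, $r(x)$ and $F_x$.
The four measures $m_\cP$, $m_{\cP'}$, $m$, $m_A$ have mass
$\tau(\rho)$. Fix $\lambda\in\R$, and call $T_\cP(\lambda)$,
$T_{\cP'}(\lambda)$, $T(\lambda)$, $T_A(\lambda)$ their tails, that is,
the masses they give to $[\lambda,+\infty]$. We claim that
\begin{equation}
  \label{eq:chain}
  T_\cP(\lambda)\leq T_{\cP'}(\lambda)\leq T(\lambda)\leq T_A(\lambda)\,.
\end{equation}

By \eqref{eq:inverse}, the condition $F^{-1}(t^2u)\geq\lambda$ means
$u\geq t^{-2}F(\lambda)$. Setting $h_t(x)=r(x)-t^{-2}F_x(\lambda)$ and
integrating in $u$, we get
\begin{equation}
  \label{eq:tails}
  T_\cP(\lambda)=\int_0^1\sum_{\Omega\in\cP}
  \Bigl(\int_\Omega h_t\,d\mu\Bigr)_+dt
  \quad\text{and}\quad
  T(\lambda)=\int_0^1\!\!\int_X(h_t)_+\,d\mu\,dt\,.
\end{equation}
The integrals of $h_t$ exist in $[-\infty,+\infty[$, since $h_t\leq r$
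and $r$ is integrable. The positive part of a sum, or of an integral,
is at most the sum, or the integral, of the positive parts. This gives
the first two inequalities in \eqref{eq:chain}.

For the third, diagonalize $\rho=\sum_j\langle\cdot,f_j\rangle f_j$,
and regard $f=(f_j)_j$ and $g=(\Pi_\lambda f_j)_j$ as functions from
$X$ to $\ell^2(V)$, whose norm we write $|\cdot|$. Then $|f|^2=r$,
while $|g|^2$ is the density of
$\Pi_\lambda\rho\Pi_\lambda\leq\Pi_\lambda$, so that
$|g(x)|^2\leq F_x(\lambda)$ a.e. For $a,b\geq0$ one has
\begin{equation}
  \label{eq:scalar}
  \int_0^1(a^2-t^{-2}b^2)_+\,dt=(a-b)_+^2\,,
\end{equation}
by integrating from $b/a$ to $1$ when $a>b$. Therefore
\[
  T(\lambda)\leq\int_X(|f|-|g|)_+^2\,d\mu\leq\int_X|f-g|^2\,d\mu
  =\sum_j\|(1-\Pi_\lambda)f_j\|^2=T_A(\lambda)\,,
\]
and \eqref{eq:chain} is proved.

Finally, any measure $\sigma$ on $[-\infty,+\infty]$ with mass
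$\tau(\rho)$ and tail $S$ satisfies, by Tonelli's theorem,
\begin{equation}
  \label{eq:moments}
  \int s_+\,d\sigma=\int_0^{+\infty}S(\lambda)\,d\lambda
  \quad\text{and}\quad
  \int s_-\,d\sigma=\int_{-\infty}^0\bigl(\tau(\rho)-S(\lambda)\bigr)
  d\lambda\,.
\end{equation}
Along $m_\cP$, $m_{\cP'}$, $m$, $m_A$, the first integral thus
increases up to $\E^+(\rho)<\infty$, and the second decreases. So the
four first moments exist in $[-\infty,+\infty[$ and are in increasing
order. By Fubini's theorem, integrating first in $u$ and $t$, these
moments are $H_\cP(\rho)$, $H_{\cP'}(\rho)$, $H(\rho)$ and $\E(\rho)$,
and the sums and the integral that define the first three have positive
part at most $\E^+(\rho)$. \qed

\subsection{Projections and sharpness}
\label{sec:sharp}

Nothing was lost in working at a single level. Indeed, apply
Theorem~\ref{thm:main} to the projection $1-\Pi_\lambda$ instead of
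$A$. By \eqref{eq:inverse}, the pseudo-inverse of its spectral density
is non-negative, and is at least $1$ when $v\geq F_x(\lambda)$. Hence
$H(\rho)\leq\E(\rho)$ for this projection gives back
$T(\lambda)\leq T_A(\lambda)$.

Projections also show that the average in $t$ cannot be replaced by a
better one. For $\|\rho\|_\infty=1$, the inequality
$H(\rho)\leq\E(\rho)$ has the form
\begin{equation}
  \label{eq:kappa}
  \int_X\int_{]0,1]}F_x^{-1}\bigl(w\,r(x)\bigr)\,d\kappa(w)\,
  d\nu_\rho(x)\leq\E(\rho)\,,
\end{equation}
where $\kappa$ is the law of $t^2u$ on the unit square. By
\eqref{eq:scalar}, this law gives mass $(1-\sqrt c)^2$ to $[c,1]$.

Suppose now that some probability measure $\kappa$ on $]0,1]$ satisfies
\eqref{eq:kappa} for all $A$ and all $\rho$ of norm one, on the space
$X=\{1,2\}$ with counting measure and scalar functions. Given $0<c<1$,
choose $0<\beta<\alpha<\pi/2$ with $\sin\beta=\sqrt c\,\sin\alpha$. Let
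$\rho$ and $1-A$ be the orthogonal projections onto
$(\sin\alpha,\cos\alpha)$ and $(\sin\beta,\cos\beta)$ respectively.
Then $F_x^{-1}\geq0$, and at the point $x=1$ one has
$F_1(1)=\sin^2\beta=c\,r(1)$. Thus \eqref{eq:inverse} and
\eqref{eq:kappa} give
\[
  \kappa([c,1])\sin^2\alpha\leq\E(\rho)=\sin^2(\alpha-\beta)
  =(\cos\beta-\sqrt c\,\cos\alpha)^2\sin^2\alpha\,.
\]
Letting $\alpha\to0$, we find $\kappa([c,1])\leq(1-\sqrt c)^2$. Since
$F_x^{-1}$ is non-decreasing, $H(\rho)$ is the largest universal lower
bound of the form \eqref{eq:kappa}.

\section{The confined and entropy bounds}
\label{sec:further}

We prove Theorem~\ref{thm:others}. By homogeneity we still take
$\|\rho\|_\infty=1$, and we keep the notation of \S\ref{sec:proof}.
Note that \eqref{eq:chain} was obtained without any assumption on
$\E^+(\rho)$.

\subsection{Proof of the bound for confined states}

Here $\rho\leq\chi_\Omega$, which gives, as in \cite[\S2.1]{Rumin11},
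\[
  \tau(\rho)-T_A(\lambda)=\tau(\Pi_\lambda\rho\Pi_\lambda)
  \leq\tau(\Pi_\lambda\chi_\Omega\Pi_\lambda)=F_\Omega(\lambda)\,.
\]
By \eqref{eq:inverse}, the image of Lebesgue measure on
$]0,\tau(\rho)[$ under $F_\Omega^{-1}$ has tail
$(\tau(\rho)-F_\Omega(\lambda))_+$. This is at most $T_A(\lambda)$, and
\eqref{eq:moments} yields \eqref{eq:confined}, together with the
finiteness of the positive part. \qed

\subsection{Proof of the entropy bound}

The formula for $G$ defines a non-decreasing function on
$[-\infty,+\infty]$, with $G(+\infty)=+\infty$. For $x$ outside one
null set, $F_x(\lambda)\leq\esssup_zF_z(\lambda)$ holds for all
rational $\lambda$, hence for all $\lambda$ by left continuity. As
$\lambda>F_x^{-1}(v)$ implies $F_x(\lambda)>v$, it follows that
\[
  \ln(t^2u)\leq\ln G\bigl(F_x^{-1}(t^2u)\bigr)\quad\text{a.e.\ on }W\,.
\]
By monotone limits and equality of masses, \eqref{eq:chain} gives
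$m(I)\leq m_A(I)$ for every interval $I$ containing $+\infty$, in
particular for $I=\{\ln G\geq c\}$ with $c\in\R$. So the tail of
$\ln(t^2u)$ on $W$ is at most that of $\ln G$ under $m_A$. By
\eqref{eq:moments}, the positive part of $\ln(t^2u)$ is integrable on
$W$, and
\[
  \int_X(r\ln r-3r)\,d\mu=\int_W\ln(t^2u)\,d\mu\,dt\,du
  \leq\int\ln G\,dm_A\,.
\]
Since $\int_Xr\,d\mu=\tau(\rho)$, this is \eqref{eq:entropy}. \qed

\end{document}
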